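\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\de}{\,\mathrm d}
\newcommand{\dU}{\mathrm d\Upsilon}
\newcommand{\gH}{\gamma^{\mathrm H}}
\newcommand{\rH}{\varrho^{\mathrm H}}
\newcommand{\FH}{F^{\mathrm H}}
\newcommand{\Fc}{F^{\mathrm c}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]

\begin{document}

\title{Sharp accuracy of Hartree theory for weakly interacting trapped bosons at positive temperature}
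\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ harmonically trapped bosons in the semiclassical mean-field limit. Deuchert and Seiringer proved that the free energy equals the Hartree free energy up to $O(N^{1/3})$ if the Hessian of the interaction is smaller than that of the trap. Under the same assumption we show that the difference is logarithmic, and we compute it up to $o(1)$, uniformly from the normal phase through the critical window down to zero temperature. For states with excess free energy $\delta$ we prove the optimal trace norm bound $N^{1/2}+N^{2/3}\delta^{1/2}$ for the one-particle density matrix, and we identify all higher reduced density matrices. For smooth interactions of arbitrary strength we show that the error in the free energy is $O(N^\epsilon)$ for every $\epsilon>0$, although the logarithmic law can fail.
\end{abstract}

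\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{Background and summary}

At zero temperature, mean-field Bose gases are described by Hartree theory, with corrections given by Bogoliubov theory \cite{Sei,GS,LNSS}. At temperatures comparable to the critical temperature for Bose--Einstein condensation (BEC), a macroscopic number of particles is excited and less is known. The BEC phase transition was established in the Gross--Pitaevskii limit in \cite{DSY,DS20}. For the homogeneous mean-field gas, Deuchert, Nam and Napi\'orkowski \cite{DNN} obtained a free energy expansion and a trace norm approximation of the grand-canonical Gibbs state; see \cite{DNR} for a recent extension. In these regimes the thermal cloud is, to leading order, that of the ideal gas.

In the semiclassical mean-field limit the interaction deforms the thermal cloud and shifts the critical temperature. This limit was analyzed by Deuchert and Seiringer \cite{DS}. Their main theorem states that the canonical free energy $\Fc$ and the Hartree free energy $\FH$ satisfy
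\begin{equation}\label{DS}
|\Fc-\FH|\lesssim N^{1/3},\qquad\text{and that}\qquad \|\gamma_\Gamma-\gH\|_1\lesssim N^{5/6}(1+\delta)^{1/4}
\end{equation}
for the one-particle density matrix (1-pdm) of any state $\Gamma$ whose free energy is within $\delta$ of $\FH$. For the Gibbs state the second bound gives $N^{11/12}$. To our knowledge these are the best bounds available for this model. Remarks 4, 6 and 9 in \cite[Section~1.5]{DS} describe the error $N^{1/3}$ as optimal, predict an error of order $N^{2/3}$ for strong interactions, and pose the description of the higher reduced density matrices as an open problem.

We show that the true error is much smaller. Under the assumptions of \cite{DS} we determine $\Fc-\FH$ up to $o(1)$. It consists of a logarithm, whose coefficient doubles across the phase transition, and a term of order one containing a Fredholm determinant. We also prove the optimal form of the second bound in \eqref{DS}, and we solve the problem on higher reduced density matrices. Finally, for smooth interactions we improve the first bound in \eqref{DS} without any condition on the strength of the interaction.

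\subsection{The model}

Let $N\ge2$, $\hbar=N^{-1/3}$ and $h=-\hbar^2\Delta+\omega^2x^2/4$. On $L^2_{\rm sym}(\R^{3N})$ we consider
\[
H_N=\sum_{i=1}^Nh_i+\frac1N\sum_{i<j}v(x_i-x_j).
\]
The first of the following two assumptions is in force throughout the paper.

\begin{assumption}\label{A1}
The function $v\in L^1(\R^3)$ is nonnegative, and $v(x)=\int\cos(p\cdot x)\hat v(p)\de p$ with $0\le\hat v\in L^1(\R^3)$.
\end{assumption}

\begin{assumption}\label{A2}
We have $v\in W^{2,\infty}(\R^3)$ and $\sup_x\|D^2v(x)\|<\omega^2/2$.
\end{assumption}

Together they are equivalent to \cite[Assumption~1.1]{DS}. By Fatou's lemma they imply $\int p^2\hat v<\infty$, so that $D^2v$ is uniformly continuous.

We introduce the real Hilbert space $\mathfrak K=L^2(\R^3,\hat v\de p;\R^2)$, and write $\sigma\cdot\sigma'$ and $|\sigma|$ for its inner product and norm. The vectors $\Phi(x)=(\cos(p\cdot x),\sin(p\cdot x))\in\mathfrak K$ satisfy
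\[
v(x-y)=\Phi(x)\cdot\Phi(y).
\]
Under Assumption~\ref{A2}, the map $\Phi$ has a bounded and uniformly continuous derivative.

For an $N$-particle state $\Gamma$ of finite energy let $\mathcal F(\Gamma)=\Tr[H_N\Gamma]+\beta^{-1}\Tr[\Gamma\ln\Gamma]$. The minimum of $\mathcal F$ is $\Fc=-\beta^{-1}\ln\Tr e^{-\beta H_N}$, and it is attained at the Gibbs state $G$. We write $\Gamma^{(k)}$ for the $k$-particle marginal of $\Gamma$, with trace one, and $\gamma_\Gamma=N\Gamma^{(1)}$ for the 1-pdm.

\subsection{The effective models}

\subsubsection*{Hartree theory}

Let $\mathsf f(t)=t\ln t-(1+t)\ln(1+t)$ and $\varrho_\gamma(x)=\gamma(x,x)$. The Hartree free energy is
\[
\FH=\inf_{\gamma\ge0,\ \tr\gamma=N}\Big\{\tr\Big[\Big(h+\frac1{2N}v*\varrho_\gamma\Big)\gamma\Big]+\frac1\beta\tr\mathsf f(\gamma)\Big\}.
\]
By \cite[Lemma~2.1]{DS}, which needs only Assumption~\ref{A1}, there is a unique minimizer $\gH$. With $\rH$ its density, it satisfies
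\[
\gH=\frac1{e^{\beta K}-1},\qquad K=-\hbar^2\Delta+W_N,\qquad W_N=\frac{\omega^2x^2}4+\frac1Nv*\rH-\mu
\]
for some $\mu\in\R$, and
\begin{equation}\label{FH}
\FH=\frac1\beta\tr\ln(1-e^{-\beta K})+\mu N-\frac{|m|^2}{2N},\qquad m=\int\Phi\rH .
\end{equation}
By uniqueness, $\rH$ is even, and it is radial if $v$ is. We denote by $0<e_0<e_1\le\dots$ the eigenvalues of $K$ and by $\varphi_j$ its eigenfunctions, with $\varphi_0>0$. We set $N_j=(e^{\beta e_j}-1)^{-1}$, $P=|\varphi_0\rangle\langle\varphi_0|$ and $Q=1-P$.

\subsubsection*{The semiclassical theory and its fluctuations}

Let Assumption~\ref{A2} hold. For $\gamma(p,x)\ge0$ and $g\ge0$ such that $\varrho=(2\pi)^{-3}\int\gamma\de p+g\delta_0$ has mass one, define
\[
\mathcal F^{\rm sc}(\gamma,g)=\int\Big[\Big(p^2+\frac{\omega^2x^2}4\Big)\gamma+\frac{\mathsf f(\gamma)}\beta\Big]\frac{\de p\de x}{(2\pi)^3}+\frac12\int v*\varrho\de\varrho .
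\]
By \cite[Lemma~3.1]{DS} this convex functional has a unique minimizer, which we denote by $(\gamma^{\rm sc},g)$, with density $\varrho^{\rm sc}$. It satisfies $\gamma^{\rm sc}=(e^{\beta(p^2+W)}-1)^{-1}$, where $W=\omega^2x^2/4+v*\varrho^{\rm sc}-\text{const}$ is nonnegative, even and uniformly convex, and $gW(0)=0$. We put $\kappa(x)=(2\pi)^{-3}\int\gamma^{\rm sc}(1+\gamma^{\rm sc})\de p$ and $\Phi_0=\Phi-\Phi(0)$. On $\mathfrak K$ we define the nonnegative trace class operator
\begin{equation}\label{Sigma}
\Sigma=\beta\int|\Phi_0(x)\rangle\langle\Phi_0(x)|\,\kappa(x)\de x+g\sum_{i,j=1}^3\big(D^2W(0)^{-1}\big)_{ij}|\partial_i\Phi(0)\rangle\langle\partial_j\Phi(0)| .
\end{equation}
Its two terms describe the density fluctuations of the thermal cloud and the fluctuations of the position of the condensate. Finally, let
\[
\alpha_0=\int\kappa,\qquad b=\sqrt\beta\int\Phi_0\,\kappa,\qquad\alpha=\alpha_0-b\cdot(1+\Sigma)^{-1}b .
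\]
The Cauchy--Schwarz inequality gives $|b\rangle\langle b|\le\alpha_0\Sigma$, and hence $\alpha>0$. These quantities depend on $\beta$ but not on $N$.

\subsection{Notation}

We fix an arbitrary $\beta_*>0$ and assume $\beta\ge\beta_*$; the value of $\beta$ may depend on $N$. Constants, including those implicit in $\lesssim$, may depend on $v$, $\omega$, $\beta_*$ and fixed integers such as $k$, but not on $N$, $\beta$ or the state. We write $A\sim B$ if $A\lesssim B\lesssim A$. The centered normal density with variance $t$ is $\mathfrak g_t$, second quantization is denoted by $\dU$, and $S(\Gamma|\Gamma')=\Tr[\Gamma(\ln\Gamma-\ln\Gamma')]$.

\subsection{Main results}

Our first result gives the exact size of the error in Hartree theory.

\begin{theorem}\label{T1}
Let Assumptions~\ref{A1} and~\ref{A2} hold. Then
\begin{equation}\label{T1a}
\Big|\Fc-\FH+\frac{v(0)}2-\frac1\beta\ln\big(N_0+\sqrt N\big)\Big|\lesssim\frac1\beta+N^{-1/3}.
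\end{equation}
Moreover, as $N\to\infty$ and uniformly in $\beta\ge\beta_*$,
\begin{equation}\label{T1b}
\Fc=\FH-\frac1\beta\ln J_N+\frac1{2\beta}\ln\det(1+\Sigma)-\frac{v(0)}2+o(1),
\end{equation}
where $J_N=\int_0^\infty e^{-t}\,\mathfrak g_{\alpha N}\big(N_0(1-t)\big)\de t$.
\end{theorem}

The second result concerns the reduced density matrices. With $\mathsf S_k$ the projection onto $L^2_{\rm sym}(\R^{3k})$, let
\[
\Omega_k=N^{-k}\sum_{l=0}^k\binom kl^2l!\;\mathsf S_k\big((N_0P)^{\otimes(k-l)}\otimes(Q\gH)^{\otimes l}\big)\mathsf S_k .
\]

\begin{theorem}\label{T2}
Let Assumptions~\ref{A1} and~\ref{A2} hold, and let $\mathcal F(\Gamma)\le\Fc+\delta$ with $\delta\ge0$. Then
\begin{equation}\label{T2a}
\|\gamma_\Gamma-\gH\|_1\lesssim N^{1/2}+N^{2/3}\delta^{1/2}.
\end{equation}
For every fixed $k$ and $N\ge k$ we also have
\begin{equation}\label{T2b}
\|\Gamma^{(k)}-\Omega_k\|_1\lesssim N^{-1/3}(1+\delta)^{1/2}.
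\end{equation}
\end{theorem}

Neither term in \eqref{T2a} can be improved.

\begin{proposition}\label{P1}
Let Assumptions~\ref{A1} and~\ref{A2} hold and let $v\not\equiv0$.

(a) There is a sequence $\beta_N$ in a compact subset of $(0,\infty)$ such that $\|\gamma_G-\gH\|_1\gtrsim N^{1/2}$ for large $N$.

(b) Fix $\beta$ with $g>0$. For large $N$ and every $0\le\delta\le N^{2/3}$ there is a state with $\mathcal F(\Gamma)=\Fc+\delta$ and $\|\gamma_\Gamma-\gH\|_1\ge cgN^{2/3}\delta^{1/2}-CN^{1/2}$.
\end{proposition}

\subsubsection*{Remarks}
\begin{enumerate}
\item For fixed $\beta$, Lemma~\ref{Lsc} below gives
\[
-\ln J_N=\begin{cases}\ln(gN)+1+o(1)&\text{in the condensed phase }g>0,\\ \frac12\ln(2\pi\alpha N)+o(1)&\text{in the normal phase }W(0)>0.\end{cases}
\]
The crossover takes place when $N_0\sim\sqrt N$.
\item The error $N^{1/3}$ in \eqref{DS} is therefore not optimal. The exchange energy between condensate and thermal cloud is in fact bounded. The constant $v(0)$ does not contribute to it, by orthogonality, and $v-v(0)$ is of order $\hbar$ on the length scale of the condensate.
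\item We measure $\delta$ from $\Fc$, while \cite{DS} measures it from $\FH$. Since $\Fc\ge\FH-v(0)/2$, Theorem~\ref{T2} gives $N^{2/3}(1+\delta)^{1/2}$ in the convention of \cite{DS}. The relative error is thus the square of the one in \eqref{DS}.
\end{enumerate}

\subsection{Accuracy of Hartree theory for strong interactions}

Without Assumption~\ref{A2} the potential $W_N$ need not be convex, and $K$ need not have a gap of order $\hbar$. Hartree theory nevertheless remains accurate.

\begin{theorem}\label{T3}
Let Assumption~\ref{A1} hold. Then $|\Fc-\FH|\lesssim N^{1/2}\ln N$. If $\int|p|^{2n}\hat v<\infty$ for some $n\in\mathbb N$, then
\[
|\Fc-\FH|\lesssim N^{12/n}(\ln N)^{11}.
\]
If $\int e^{a|p|}\hat v<\infty$ for some $a>0$, then $|\Fc-\FH|\lesssim(\ln N)^{23}$.
\end{theorem}

In particular, the error is $O(N^\epsilon)$ for every $\epsilon>0$ if $v$ is smooth, and it is never of order $N^{2/3}$. The bound $O(\ln N)$, however, does not extend to all interactions.

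\begin{proposition}\label{P2}
There are $\lambda,\beta>0$ such that $(\Fc-\FH)/\ln N\to\infty$ for $v(x)=\lambda e^{-x^2}$.
\end{proposition}

We do not claim that the exponents in Theorem~\ref{T3} are optimal. In particular, we leave open whether the bound $N^{1/3}$ holds for every $v\in W^{2,\infty}$ that violates Assumption~\ref{A2}.

\subsection{Proof strategy and organization of the article}

In Section~\ref{S2} we write $H_N$ as an ideal gas in the Hartree potential plus the square of a fluctuation field, and we bound the variance of this field. In Section~\ref{S3} we determine the limiting law of the field and prove Theorem~\ref{T1}. The determinant arises as in the Laplace method for classical mean-field systems \cite{Bol}. Here the limiting law is not Gaussian in the critical window.

Theorem~\ref{T2} and Proposition~\ref{P1} are proved in Section~\ref{S4}. The main point is a bound on $Q\gamma_\Gamma P$, which we obtain by rotating the condensate wave function. Section~\ref{S5} treats strong interactions. There we reduce the upper bound on $\Fc$ to a small ball estimate for Gaussian quadratic forms.

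\section{The ideal gas in the Hartree potential}\label{S2}

\subsection{The reference state}

For a one-particle operator $A$ let $Z(A)=\Tr e^{-\beta\dU(A)}$, with the trace over the $N$-particle space. For $A>0$ let $\Xi(A)$ be the same trace over Fock space. In the corresponding grand-canonical state, the occupation numbers $n_j$ of the eigenfunctions of $A$ are independent geometric variables. We denote their law by $\PP_A$ and put $\cN=\sum_jn_j$. Then
\begin{equation}\label{ZXi}
Z(A)=\Xi(A)\,\PP_A(\cN=N).
\end{equation}
Let $p_N=\PP_K(\cN=N)$. Our reference state is the $N$-particle state $G_0=e^{-\beta\dU(K)}/Z(K)$, with expectation $\langle\cdot\rangle_0$. We define
\[
X=\sum_i\Phi(x_i)-m,\qquad U=\frac{|X|^2}{2N}.
\]
Completing the square, as in \cite[Lemma~5.1]{DS}, gives $H_N=\dU(K)+U+\mu N-|m|^2/(2N)-v(0)/2$. With \eqref{FH} we obtain
\begin{align}
\mathcal F(\Gamma)&=\FH-\frac{v(0)}2-\frac{\ln p_N}\beta+\frac{S(\Gamma|G_0)}\beta+\Tr[U\Gamma],\label{id}\\
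\Fc&=\FH-\frac{v(0)}2-\frac1\beta\ln\frac{\Tr e^{-\beta(\dU(K)+U)}}{\Xi(K)}.\label{id2}
\end{align}
In particular $\Fc\ge\FH-v(0)/2$.

Let $\zeta_j$ be independent standard complex Gaussians, $\E|\zeta_j|^2=1$, and let $\phi=(\gH)^{1/2}\zeta=\sum_jN_j^{1/2}\zeta_j\varphi_j$. The grand-canonical Gibbs state of $K$ is the average of the coherent states with amplitude $\phi$ (the Glauber--Sudarshan representation). Its $N$-particle sector reads
\begin{equation}\label{Glauber}
p_NG_0=\E\big[\pi_N(\|\phi\|^2)\,|\hat\phi^{\otimes N}\rangle\langle\hat\phi^{\otimes N}|\big],\qquad\hat\phi=\frac\phi{\|\phi\|},\qquad\pi_N(t)=\frac{t^Ne^{-t}}{N!}.
\end{equation}
By Stirling's formula, $\pi_N(Nt)\sim N^{-1/2}e^{-N(t-1-\ln t)}$ uniformly in $t>0$.

We need the following standard facts. Related statements for the canonical ideal gas can be found in \cite{CD} and \cite[Appendix~A]{DSY}.

\begin{lemma}\label{Lgeo}
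Let $\cN$ be a sum of independent geometric variables with variances $V_j$, and let $0<V=\sum_jV_j<\infty$.

(a) We have $\max_n\PP(\cN=n)\lesssim V^{-1/2}$.

(b) If $\E\cN$ is an integer, then $\PP(\cN=\E\cN)\gtrsim V^{-1/2}$.

(c) If $V\to\infty$ and $\max_jV_j/V\to0$, then $\sup_n|\PP(\cN=n)-\mathfrak g_V(n-\E\cN)|=o(V^{-1/2})$.
\end{lemma}

\begin{proof}
If $V_j\ge V/4$ for some $j$, the point probabilities of the $j$-th variable are at most $2V^{-1/2}$, which gives (a). Otherwise, the concavity of the logarithm yields
\[
|\E e^{i\theta\cN}|=\prod_j\big(1+4V_j\sin^2(\theta/2)\big)^{-1/2}\le\big(1+V\sin^2(\theta/2)\big)^{-2},
\]
and (a) follows by Fourier inversion. The third absolute central moments are $O(V_j+V_j^{3/2})$. Hence Lyapunov's central limit theorem, the last bound and dominated convergence give (c). Finally, the law of $\cN$ is log-concave, because convolution preserves this property. By Jensen's inequality, $-\ln\PP(\cN=\E\cN)$ is at most the entropy of $\cN$, which is at most $\frac12\ln(2\pi e(V+\frac1{12}))$. Since $V\ge\E\cN\ge1$, this proves (b).
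\end{proof}

\subsection{Spectral estimates}

From here to the end of Section~\ref{S4} we impose Assumption~\ref{A2}. Then $W_N$ is even and $c\le D^2W_N\le C$. Hence $W_N(x)-W_N(0)\sim x^2$ and, by the min-max principle, $e_j-W_N(0)\sim\hbar(1+j)^{1/3}$. We also use the gap estimate $e_1-e_0\gtrsim\hbar$ of \cite[Lemma~4.4]{DS}, which is based on \cite{BL}. With $K_0=K-e_0$ it follows that
\begin{equation}\label{spec}
e_j-e_0\sim\hbar j^{1/3},\qquad-\hbar^2\Delta+x^2\lesssim K_0+\hbar .
\end{equation}
For Lipschitz functions $f$, the gap and the ground state representation give
\begin{equation}\label{Poinc}
\|Qf\varphi_0\|^2\lesssim\hbar^{-1}\langle f\varphi_0,K_0f\varphi_0\rangle=\hbar\int|\nabla f|^2\varphi_0^2 .
\end{equation}
Let $V_j=N_j(1+N_j)$. Comparing sums with integrals, we deduce from \eqref{spec} that
\begin{equation}\label{sums}
N_1\lesssim\frac1{\beta\hbar},\qquad\sum_{j\ge1}\big(1+\beta(e_j-e_0)\big)V_j\lesssim\frac N{\beta^3},\qquad\tr[Qe^{-n\beta K/2}]\lesssim\frac{Ne^{-cn\beta\hbar}}{(n\beta)^3}.
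\end{equation}
Thus $\sum_{j\ge0}V_j\sim N+N_0^2$, and Lemma~\ref{Lgeo} shows
\begin{equation}\label{pN}
p_N\sim\big(N_0+\sqrt N\big)^{-1}.
\end{equation}

Fix $c_0>0$ with $e_1-e_0\ge2c_0\hbar$. For self-adjoint $T=QTQ$ with $\|T\|\le c_0\hbar$ we define
\[
\Theta_i(T)=\sum_{n\ge1}n^{i-1}\tr[Qe^{-n\beta(K-T)}],\qquad i=0,1,2.
\]
For the grand-canonical gas with Hamiltonian $K-T$ on $\ran Q$, these are the logarithm of the partition function, and the mean and the variance of the particle number. Duhamel's formula and H\"older's inequality give
\begin{equation}\label{Duh}
\big|\partial_t^l\tr[Qe^{-n\beta(K-tT)}]\big|\le(n\beta\|T\|)^l\tr[Qe^{-n\beta K/2}],\qquad|t|\le1.
\end{equation}

\subsection{The variance of the fluctuation field}

Let $\Psi=\Phi-\int\Phi\varphi_0^2$ and $\tau=\beta^{-1}+\hbar$. On the $N$-particle space we have $X=\dU(\Psi)-\int\Psi\rH$.

\begin{lemma}\label{Lvar}
For an orthogonal projection $\Pi$ on $\mathfrak K$ let $\eta(\Pi)=\sup_{x\ne0}|\Pi\Phi_0(x)|^2/x^2$. Then $\langle|\Pi X|^2\rangle_0\lesssim\eta(\Pi)N\tau$. In particular $\langle U\rangle_0\lesssim\tau$.
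\end{lemma}

\begin{proof}
Let $f$ be a bounded real function with matrix elements $f_{ij}=\langle\varphi_i,f\varphi_j\rangle$ and $f_{00}=0$. Since $G_0$ is diagonal in the occupation numbers,
\[
\big\langle(\dU(f)-\tr[f\gH])^2\big\rangle_0=\Big\langle\Big(\sum_{j\ge1}f_{jj}(n_j-N_j)\Big)^2\Big\rangle_0+\sum_{i\ne j}|f_{ij}|^2\langle n_i(n_j+1)\rangle_0 .
\]
The law of the $n_j$ in $G_0$ is $\PP_K$ conditioned on $\cN=N$. We split the first sum into odd and even $j\ge1$. As $V_j$ is decreasing, the complement in $\mathbb N_0$ of either index set carries at least half of the total variance. By Lemma~\ref{Lgeo}(a) and \eqref{pN}, the conditioned law of either family has a bounded density with respect to its unconditioned law. The first term is therefore $O(\sum_jf_{jj}^2V_j)$.

If $n_i'$ is an independent copy of $n_i$, then $\E[n_iF(n_i)]=N_i\E[F(n_i+n_i'+1)]$ for every bounded $F$. For $i\ne j$ this gives
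\[
\langle n_in_j\rangle_0=N_iN_j\,p_N^{-1}\,\PP_K(\cN+n_i'+n_j'+2=N)\lesssim N_iN_j,
\]
and likewise $\langle n_i\rangle_0\lesssim N_i$. Using the monotonicity of $N_j$, we arrive at
\[
\big\langle(\dU(f)-\tr[f\gH])^2\big\rangle_0\lesssim\sum_{i\le j}|f_{ij}|^2N_i(1+N_j)\le N_0(1+N_1)\|f\varphi_0\|^2+\sum_{i\ge1}V_i\|f\varphi_i\|^2 .
\]
We sum this over the components $f$ of $\Pi\Psi$ in an orthonormal basis. By \eqref{spec} we have $|\Pi\Psi|^2\lesssim\eta(\Pi)(x^2+\hbar)\lesssim\eta(\Pi)(K_0+\hbar)$, and the claim follows from \eqref{sums}.
\end{proof}

\section{Asymptotics of the free energy}\label{S3}

The last two terms in \eqref{id} are nonnegative, and for $\Gamma=G_0$ their sum is $O(\tau)$ by Lemma~\ref{Lvar}. Together with \eqref{pN}, this proves \eqref{T1a}.

It suffices to prove \eqref{T1b} along sequences $N\to\infty$ for which $\beta=\beta_N$ has a limit in $[\beta_*,\infty]$ and $N_0/\sqrt N$ has a limit $r\in[0,\infty]$. Suppose first that $\beta_N\to\infty$. Then $N_0/N\to1$ by \eqref{sums}. Since $W\gtrsim x^2$, we have $\alpha\le\alpha_0\lesssim\beta^{-3}$ and $\tr\Sigma\lesssim1$. Hence $N_0J_N\to e^{-1}$, and \eqref{T1b} follows from \eqref{T1a}. In the rest of this section the limit of $\beta_N$ is finite, and all semiclassical quantities are taken at this limit.

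\subsection{The semiclassical limit of the Hartree potential}

\begin{lemma}\label{Lsc}
We have $N_0/N\to g$, and $W_N\to W$ in $C^2$ on compact sets. The quantities $\Sigma$ (in trace norm) and $\alpha$ are continuous functions of $\beta$.
\end{lemma}

\begin{proof}
By \eqref{spec}, $N\le N_0+CNe^{-\beta e_0}$. Hence $e_0$ is bounded, and so are $W_N(0)=e_0+O(\hbar)$ and $\mu$. Moreover $\int x^2\rH\lesssim N$ by \eqref{spec} and \eqref{sums}. Along a subsequence, $\mu$ converges, $N_0/N\to g'$, and $\rH/N$ converges weakly to a probability measure $\varrho'$. Then $W_N$ converges locally in $C^2$ to a function $W'=\omega^2x^2/4+v*\varrho'-\text{const}\ge0$. Since $N_0e_0\le1/\beta$, we have $g'W'(0)=0$.

Let $f_1,f_2$ be bounded and continuous, $s\in[0,1]$ and $t_N\to t>0$. The Feynman--Kac formula and dominated convergence give
\begin{equation}\label{heat}
N^{-1}\tr\big[f_1e^{-st_NK}f_2e^{-(1-s)t_NK}\big]\to(4\pi t)^{-3/2}\int f_1f_2\,e^{-tW'}.
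\end{equation}
Indeed, the Brownian bridges shrink to points as $\hbar\to0$, and $W_N\ge cx^2-C$. Inserting factors $Q$ changes the left side by $O(1/N)$. We apply this to $Q\gH=\sum_{n\ge1}Qe^{-n\beta K}$, using \eqref{sums} to dominate the series. Since $\int x^2\varphi_0^2\lesssim\hbar$, we find
\[
\varrho'=g'\delta_0+\sum_{n\ge1}(4\pi n\beta)^{-3/2}e^{-n\beta W'}.
\]
Thus $\varrho'$ is the density of the pair $(\gamma',g')$ with $\gamma'=(e^{\beta(p^2+W')}-1)^{-1}$. By convexity, $\mathcal F^{\rm sc}(\gamma^{\rm sc},g)\ge\mathcal F^{\rm sc}(\gamma',g')+W'(0)(g-g')\ge\mathcal F^{\rm sc}(\gamma',g')$. Uniqueness of the minimizer gives $g'=g$ and $W'=W$.

This holds for every convergent sequence $\beta_N$, so a diagonal argument shows that $g$ and $W$ (locally in $C^2$) are continuous in $\beta$. The last claim follows by dominated convergence from $\kappa=\sum_nn(4\pi n\beta)^{-3/2}e^{-n\beta W}$.
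\end{proof}

\subsection{Reduction to a static field}

The Feynman--Kac formula provides a probability measure on $N$-particle paths, with endpoints identified up to a permutation, such that
\[
\Tr e^{-\beta(\dU(K)+F)}=Z(K)\,\E\, e^{-\int_0^\beta F(t)\de t}
\]
for bounded continuous symmetric functions $F$. Here $F(t)$ is the value of $F$ along the path. Let $E_n$ be the eigenvalues of $\dU(K)$. For real Lipschitz $F$ and $u=|t-s|$, the spectral representation gives
\begin{align*}
\E(F(t)-F(s))^2&=\frac1{Z(K)}\sum_{n,n'}|F_{nn'}|^2\big(e^{-uE_n}-e^{-uE_{n'}}\big)\big(e^{-(\beta-u)E_n}-e^{-(\beta-u)E_{n'}}\big)\\
&\le\frac u{Z(K)}\sum_{n,n'}|F_{nn'}|^2(E_{n'}-E_n)\big(e^{-\beta E_n}-e^{-\beta E_{n'}}\big)=2u\hbar^2\langle|\nabla F|^2\rangle_0 .
\end{align*}
The last equality is the usual double commutator identity. Hence $\E|X(t)-X(s)|^2\lesssim\beta\hbar^2N$. With $\vartheta=(\beta N)^{-1/2}$ and $Y=\vartheta\int_0^\beta X(t)\de t$ we obtain
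\begin{equation}\label{static}
\mathcal R:=\int_0^\beta U(t)\de t-\frac{|Y|^2}2=\frac1{4N\beta}\iint|X(t)-X(s)|^2\de t\de s\ge0,\qquad\E\mathcal R\lesssim(\beta\hbar)^2 .
\end{equation}
It remains to find the limiting law of $Y$.

\subsection{The Laplace transform of the static field}

\begin{lemma}\label{LLap}
Let $\sigma\in\mathfrak K$. If $r=\infty$, then $N_0p_N\E e^{\sigma\cdot Y}\to e^{-1}e^{\sigma\cdot\Sigma\sigma/2}$. If $r<\infty$, then
\[
\sqrt N\,p_N\,\E e^{\sigma\cdot Y}\to e^{\sigma\cdot\Sigma\sigma/2}\int_0^\infty e^{-t}\,\mathfrak g_{\alpha_0}\big(r(1-t)-\sigma\cdot b\big)\de t .
\]
\end{lemma}

\begin{proof}
Constants may depend on $\sigma$ and on the limit of $\beta_N$. The function $f=\sigma\cdot\Psi$ satisfies $f\varphi_0\in\ran Q$ and converges uniformly to $f_0=\sigma\cdot\Phi_0$. Choose $\lambda$ such that $K'=K-\vartheta f+\lambda$ has lowest eigenvalue $e_0$. By \eqref{ZXi},
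\begin{equation}\label{Lap}
p_N\,\E e^{\sigma\cdot Y}=e^{\beta N\lambda-\beta\vartheta\tr[f\gH]}\,\frac{\Xi(K')}{\Xi(K)}\,\PP_{K'}(\cN=N).
\end{equation}

\textit{Step 1 (The lowest eigenvalue).} We have $0\le\lambda\lesssim\vartheta=o(\hbar)$. The Schur complement formula therefore yields
\[
\lambda=\vartheta^2\big\langle f\varphi_0,\big(Q(K_0-\vartheta f+\lambda)Q\big)^{-1}f\varphi_0\big\rangle=(1+o(1))\,\vartheta^2\langle f\varphi_0,K_0^{-1}f\varphi_0\rangle,
\]
with inverses taken on $\ran Q$. Put $y=D^2W(0)^{-1}\nabla f_0(0)$ and $f_1=y\cdot\nabla W_N$. Differentiating the equation $K_0\varphi_0=0$ gives $f_1\varphi_0=-K_0(y\cdot\nabla\varphi_0)$. An integration by parts then shows
\[
\langle f_1\varphi_0,K_0^{-1}f_1\varphi_0\rangle=\frac12\int(y\cdot D^2W_N\,y)\,\varphi_0^2\to\frac12\,y\cdot D^2W(0)y .
\]
The functions $\nabla(f-f_1)$ are uniformly bounded and equicontinuous, and their values at the origin tend to zero. By \eqref{Poinc}, $\|(f-f_1)\varphi_0\|^2=o(\hbar)$, so that $\|K_0^{-1/2}(f-f_1)\varphi_0\|\to0$. Consequently $\lambda=O(1/N)$ and
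\begin{equation}\label{lam}
\beta\lambda N_0\to\frac g2\,\nabla f_0(0)\cdot D^2W(0)^{-1}\nabla f_0(0).
\end{equation}

\textit{Step 2 (The thermal cloud).} Let $T=Q(\vartheta f-\lambda)Q$. We expand $\Theta_i(T)$ to order $2-i$ in $T$. By \eqref{sums} and \eqref{Duh}, the remainder is at most
\[
C\vartheta^{3-i}N\sum_nn^{-1}e^{-cn\hbar}\lesssim N^{(i-1)/2}\ln N=o(N^{i/2}).
\]
The term of order $2-i$ is evaluated with \eqref{heat}. After division by $N^{i/2}$, its $n$-th summand is dominated by $Cn^{-2}$. For example, the second order term of $\Theta_0$ is
\[
\frac{\beta^2}2\sum_nn\int_0^1\tr\big[Te^{-sn\beta K}Te^{-(1-s)n\beta K}\big]\de s\to\frac\beta2\int f_0^2\kappa .
\]
In this way we find
\begin{equation}\label{Theta}
\begin{gathered}
\Theta_0(T)-\Theta_0(0)=\beta\vartheta\tr[f\gH]-\beta\lambda(N-N_0)+\frac\beta2\int f_0^2\kappa+o(1),\\
\Theta_1(T)=N-N_0+\sqrt N\,(\sigma\cdot b+o(1)),\qquad\Theta_2(T)=N(\alpha_0+o(1)).
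\end{gathered}
\end{equation}
The operator $K'$ differs from $(e_0+\lambda)P+Q(K-T)Q$ by $2\vartheta\|f\varphi_0\|\lesssim\hbar^2$ in trace norm. By Lidskii's inequality, their ordered eigenvalues differ by $O(\hbar^2)$ in $\ell^1$. The function $E\mapsto\sum_nn^{i-1}e^{-n\beta E}$ has derivative $O(\hbar^{-i-1})$ for $E\gtrsim\hbar$. Computing $\Theta_i(T)$ with the excited eigenvalues of $K'$ therefore changes it by $O(\hbar^{1-i})$, which does not affect \eqref{Theta}. Since $K$ and $K'$ have the same lowest eigenvalue, \eqref{Sigma} and \eqref{Lap}--\eqref{Theta} give
\[
p_N\,\E e^{\sigma\cdot Y}=e^{\sigma\cdot\Sigma\sigma/2+o(1)}\,\PP_{K'}(\cN=N).
\]

\textit{Step 3 (The particle number).} Under $\PP_{K'}$ the variable $n_0$ has mean $N_0$. It is independent of $\cN_>=\cN-n_0$, whose mean and variance are given in \eqref{Theta}. If $r=\infty$, then $(N-\cN_>)/N_0\to1$ in probability, and
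\[
(1+N_0)\,\PP_{K'}(\cN=N)=\E\big[(1+N_0^{-1})^{-(N-\cN_>)}\mathbf 1(\cN_>\le N)\big]\to e^{-1}.
\]
If $r<\infty$, then $n_0/\sqrt N$ converges in law to $r$ times a standard exponential variable. Each excited mode has variance $O(\hbar^{-2})=o(N)$, so Lemma~\ref{Lgeo}(c) applies to $\cN_>$. It yields
\[
\sqrt N\,\PP_{K'}(\cN=N)=\E\,\mathfrak g_{\alpha_0}\big((N_0-n_0)/\sqrt N-\sigma\cdot b\big)+o(1),
\]
and the claim follows.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{T1}}\label{S34}

Let $(\xi,Y_\infty)$ be the centered Gaussian vector in $\R\oplus\mathfrak K$ with $\E\xi^2=\alpha_0$, $\E[\xi Y_\infty]=b$ and $\operatorname{Cov}Y_\infty=\Sigma$. The limits in Lemma~\ref{LLap} are the Laplace transforms of the finite measures
\[
e^{-1}\operatorname{Law}(Y_\infty)\qquad\text{and}\qquad\int_0^\infty e^{-t}\,\mathfrak g_{\alpha_0}(r(1-t))\operatorname{Law}\big(Y_\infty\,\big|\,\xi=r(1-t)\big)\de t .
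\]
Hence the finite-dimensional marginals of $N_0p_N\operatorname{Law}(Y)$ and of $\sqrt Np_N\operatorname{Law}(Y)$, respectively, converge weakly to the marginals of these measures. The set $\{\Phi_0(x)/|x|:x\ne0\}$ is relatively compact in $\mathfrak K$, because $\Phi$ is bounded and $C^1$. Thus $\eta(\Pi)$ can be made arbitrarily small with $\Pi$ of finite corank. By Lemma~\ref{Lvar}, $\E|\Pi Y|^2\le\beta N^{-1}\langle|\Pi X|^2\rangle_0\lesssim\eta(\Pi)$. The convergence therefore extends to integrals of all bounded Lipschitz functions on $\mathfrak K$.

The weight $e^{-|Y_\infty|^2/2}$ has expectation $\det(1+\Sigma)^{-1/2}$. After normalization it defines a centered Gaussian law, under which
\begin{equation}\label{tilt}
\E\xi^2=\alpha,\qquad\E[\xi Y_\infty]=(1+\Sigma)^{-1}b .
\end{equation}
In particular, $\mathfrak g_{\alpha_0}(x)\,\E[e^{-|Y_\infty|^2/2}\,|\,\xi=x]=\det(1+\Sigma)^{-1/2}\mathfrak g_\alpha(x)$. Since $N_0J_N\to e^{-1}$ if $r=\infty$, we obtain in both cases
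\[
p_N\,\E e^{-|Y|^2/2}=(1+o(1))\det(1+\Sigma)^{-1/2}J_N .
\]
Here $J_N/p_N$ is bounded away from zero. By \eqref{static} we may therefore replace $|Y|^2/2$ by $\int_0^\beta U(t)\de t$, and \eqref{id2} gives \eqref{T1b}. By Lemma~\ref{Lsc}, it does not matter whether $\Sigma$ and $\alpha$ are evaluated at $\beta_N$ or at its limit. \qed

\section{Bounds on the reduced density matrices of approximate Gibbs states}\label{S4}

We may assume that $N$ is large and that $\delta\le N^{2/3}$, since Theorem~\ref{T2} is trivial otherwise. We write $\eps=\delta+\tau$, $\gamma=\gamma_\Gamma$, and $\langle\cdot\rangle$ for the expectation in $\Gamma$. From $\mathcal F(\Gamma)\le\mathcal F(G_0)+\delta$, \eqref{id} and Lemma~\ref{Lvar} we know that
\begin{equation}\label{apriori}
S(\Gamma|G_0)\lesssim\beta\eps,\qquad\langle|X|^2\rangle\lesssim N\eps .
\end{equation}

\subsection{The diagonal blocks of the 1-pdm}

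\begin{lemma}\label{Ldiag}
Let $d=\sqrt{N\eps}+\eps/\hbar$, so that $d\lesssim N^{1/2}+N^{2/3}\delta^{1/2}$. Then
\[
\|Q(\gamma-\gH)Q\|_1+\langle|n_0-N_0|\rangle\lesssim d,\qquad\|Q\gamma Q\|\lesssim\eps/\hbar .
\]
\end{lemma}

\begin{proof}
Let $T=QTQ$ be self-adjoint with $\|T\|\le c_0\hbar$. We claim that the variance of $\cN$ under $\PP_{K-T}$ is at least $c(N+N_0^2)$. This is clear if $N_0\ge N/2$. Otherwise $\beta\lesssim1$ by \eqref{sums}, so that $\beta\|T\|\lesssim\min\{1,\beta e_j\}$ for $j\ge1$. The mean occupation numbers are then at least $cN_j$, which proves the claim. Lemma~\ref{Lgeo}(a) and \eqref{pN} give $\PP_{K-T}(\cN=N)\lesssim p_N$. By the Gibbs variational principle, \eqref{ZXi} and $\beta\eps\ge1$,
\begin{equation}\label{var}
\beta\tr[T\gamma]\le S(\Gamma|G_0)+\ln\frac{Z(K-T)}{Z(K)}\le C\beta\eps+\Theta_0(T)-\Theta_0(0).
\end{equation}
If $T$ has rank one, then $|\partial_t\Theta_0(tT)|\lesssim\beta\|T\|(\beta\hbar)^{-1}\lesssim1$. This proves the second bound.

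In general, \eqref{sums} and \eqref{Duh} show that $\Theta_0(T)-\Theta_0(0)\le\beta\tr[T\gH]+CN\|T\|^2/\beta$. Hence
\begin{equation}\label{QQ}
\|Q(\gamma-\gH)Q\|_1\lesssim\eps/t+tN/\beta^2\qquad\text{for }0<t\le c_0\hbar .
\end{equation}
The choices $T=\pm tQ$ also give $\ln\langle e^{\beta t|n_0-N_0|}\rangle_0\le C+CNt^2/\beta$. By the variational principle, $\langle|n_0-N_0|\rangle$ therefore obeys the bound \eqref{QQ} as well. It remains to optimize over $t$.
\end{proof}

\subsection{The off-diagonal block}

To prove \eqref{T2a} it remains to bound $w=Q\gamma\varphi_0$, which we may assume to be nonzero. Let
\[
u=K_0^{-1}w/\|w\|\in\ran Q,\qquad B=|u\rangle\langle\varphi_0|-|\varphi_0\rangle\langle u| .
\]
Then $\|B\|=\|u\|\lesssim\hbar^{-1}$, $\|[K,B]\|=1$ and $\tr[[K,B]\gamma]=2\|w\|$. We denote by $\Psi_\nu$ and $X_\nu$ the components of $\Psi$ and $X$ in an orthonormal basis of $\mathfrak K$, and write
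\[
[\Psi_\nu,B]=c_\nu P+C_\nu,\qquad c_\nu=2\Re\langle\varphi_0,\Psi_\nu u\rangle,\qquad C_\nu=|Q\Psi_\nu u\rangle\langle\varphi_0|-|\Psi_\nu\varphi_0\rangle\langle u|+\text{h.c.}
\]
Since $|\Psi|^2\lesssim K_0+\hbar$, we have
\begin{equation}\label{comm}
\sum_\nu\|[\Psi_\nu,B]\|^2\lesssim\sum_\nu\big(\|\Psi_\nu u\|^2+\|\Psi_\nu\varphi_0\|^2\|u\|^2\big)\lesssim\hbar^{-1}.
\end{equation}

\textit{Step 1 (Approximate stationarity).} The state $\Gamma_\theta=e^{\theta\dU(B)}\Gamma e^{-\theta\dU(B)}$ has the same entropy as $\Gamma$. In operator norm, $e^{-\theta B}Ke^{\theta B}=K+\theta[K,B]+O(\theta^2/\hbar)$. The operators $R_\nu=e^{-\theta B}\Psi_\nu e^{\theta B}-\Psi_\nu$ satisfy
\[
\|R_\nu\|\le|\theta|\,\|[\Psi_\nu,B]\|,\qquad\|R_\nu-\theta[\Psi_\nu,B]\|\le\theta^2\|B\|\,\|[\Psi_\nu,B]\| .
\]
We expand $\Tr[U\Gamma_\theta]=(2N)^{-1}\sum_\nu\langle(X_\nu+\dU(R_\nu))^2\rangle$ and use $\|\dU(A)\|\le N\|A\|$, \eqref{apriori} and \eqref{comm}. For all $\theta\in\R$ this gives
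\[
-\delta\le\mathcal F(\Gamma_\theta)-\mathcal F(\Gamma)\le\theta L+C\theta^2\big(N/\hbar+\sqrt{N\eps}\,\hbar^{-3/2}\big),
\]
where
\begin{equation}\label{L}
L=2\|w\|+\frac1N\sum_\nu\Re\big\langle X_\nu\big(c_\nu n_0+\dU(C_\nu)\big)\big\rangle .
\end{equation}
Since $\eps\lesssim\hbar^{-2}$, the coefficient of $\theta^2$ is $O(N^{4/3})$. Hence $|L|\lesssim N^{2/3}\delta^{1/2}$.

\textit{Step 2 (Fluctuation terms).} Let $\psi,\psi'$ be unit vectors, at least one of which lies in $\ran Q$. For $A=a^*(\psi)a(\psi')$ the canonical commutation relations give $\langle A^*A\rangle\le N(1+\|Q\gamma Q\|)\lesssim N\eps/\hbar$. Each $\dU(C_\nu)$ is a combination of four such operators, so $\sum_\nu\langle\dU(C_\nu)^2\rangle\lesssim N\eps/\hbar^2$ by \eqref{comm}. By the Cauchy--Schwarz inequality, the terms with $C_\nu$ contribute $O(\eps/\hbar)$ to \eqref{L}. Moreover, $\langle(n_0-N_0)^2\rangle\lesssim Nd$ by Lemma~\ref{Ldiag}. Replacing $n_0$ by $N_0$ in \eqref{L} thus costs $O(\sqrt{d\eps/\hbar})=O(d)$. With
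\[
\mathcal V(x)=\Phi(x)\cdot\langle X\rangle=v*(\varrho_\gamma-\rH)(x)
\]
we have $\sum_\nu c_\nu\langle X_\nu\rangle=2\Re\langle Q\mathcal V\varphi_0,u\rangle$. Using \eqref{Poinc} and $\int x^2\varphi_0^2\lesssim\hbar$, we conclude that
\begin{equation}\label{w}
\|w\|\lesssim N^{2/3}\delta^{1/2}+d+\hbar^{-1/2}|\nabla\mathcal V(0)|+\|D^2\mathcal V\|_\infty .
\end{equation}

\textit{Step 3 (The mean field).} We have $\partial_i\partial_j\mathcal V(x)=\tr[(\partial_i\partial_jv)(x-\cdot)(\gamma-\gH)]$. As $D^2v$ is bounded and uniformly continuous, $\|Q(\partial_i\partial_jv)(x-\cdot)\varphi_0\|\to0$ uniformly in $x$ and $\beta$. With Lemma~\ref{Ldiag} this shows
\[
\|D^2\mathcal V\|_\infty\lesssim d+o(1)\|w\| .
\]
The densities of $\gamma_G$ and $\gH$ are even, so $\nabla\Phi(0)\cdot\Tr[XG]=0$. Hence $|\nabla\mathcal V(0)|$ is bounded by a constant times the smaller of $|\Tr[X\Gamma]|$ and $|\Tr[X(\Gamma-G)]|$. The first is $O(\sqrt{N\eps})$. Applying \eqref{apriori} to both $\Gamma$ and $G$, we bound the second by $C\sqrt{N\eps}\,\|\Gamma^{1/2}-G^{1/2}\|_2$. We now use
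\[
\|\Gamma^{1/2}-G^{1/2}\|_2^2\le-2\ln\Tr[\Gamma^{1/2}G^{1/2}]\le S(\Gamma|G)\le\beta\delta,
\]
see \cite{CL} for the second inequality. It follows that
\[
|\nabla\mathcal V(0)|^2\lesssim N\eps\min\{1,\beta\delta\}\le N(2\delta+\hbar).
\]
Inserting both bounds into \eqref{w} gives $\|w\|\lesssim N^{1/2}+N^{2/3}\delta^{1/2}$ for large $N$. This proves \eqref{T2a}.

\subsection{Higher reduced density matrices}

We show that the left side of \eqref{T2b} is $O(N^{-1/3}\eps^{1/2})$.

Suppose first that $\beta\hbar\ge1$. Then $\tr[Q\gH]\lesssim1$, so $\|\Omega_k-P^{\otimes k}\|_1\lesssim1/N$. By \eqref{QQ} with $t=c_0\hbar$ we have $\tr[Q\gamma]\lesssim\eps/\hbar$. Hence $\Tr[(1-P^{\otimes k})\Gamma^{(k)}]\lesssim\eps/(N\hbar)$, which implies $\|\Gamma^{(k)}-P^{\otimes k}\|_1\lesssim N^{-1/3}\eps^{1/2}$.

Now let $\beta\hbar\le1$ and put $\ell^2=(N\beta\hbar)^{-1}\ge1/N$. Since \eqref{Glauber} does not depend on the phase of $\phi$, we may take $\phi=\sqrt N(z\varphi_0+\chi)$ there. Here $z\ge0$, the variable $Nz^2$ is exponential with mean $N_0$, and $\chi$ is an independent complex Gaussian vector with covariance $Q\gH/N\lesssim\ell^2$. Let $\E'$ be the expectation with the probability density $\pi_N(\|\phi\|^2)/p_N$. We call a random variable $R$ \emph{small} if $\E'e^{cR^2/\ell^2}\le C$. Finite sums of small variables are small.

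Let $R_0=\min\{|z^2+\|\chi\|^2-1|,1\}$. The density of $Nz^2$ is at most $1/N_0$. Integrating over $z$ only and using Stirling's formula, we find
\[
\E_z\big[\pi_N(\|\phi\|^2)e^{cNR_0^2}\big]\lesssim\min\{N^{-1/2},N_0^{-1}\}\lesssim p_N
\]
uniformly in $\chi$. Thus $R_0$ is small, and the law of $\chi$ under $\E'$ has a bounded density with respect to its Gaussian law. By Gaussian concentration, $F(\chi)-\E F(\chi)$ is small whenever $F$ has Lipschitz constant $O(1)$.

Let $A$ be a self-adjoint $k$-particle operator with $\|A\|\le1$, and put $\mathcal A(\psi)=\langle\psi^{\otimes k},A\psi^{\otimes k}\rangle$. By Wick's theorem,
\[
\Tr[A\Omega_k]=\E\,\mathcal A(z_0\varphi_0+\chi),\qquad z_0^2=N_0/N=1-\E\|\chi\|^2 .
\]
Let $\tilde\chi$ be the nearest point to $\chi$ in the ball of radius $2$. Since $\PP(\|\chi\|>1+t)\le e^{-ct^2/\ell^2}$, replacing $\chi$ by $\tilde\chi$ changes these two expectations by $O(\ell)$. We expand $\mathcal A(z\varphi_0+\tilde\chi)=\sum_{l=0}^{2k}z^lF_l(\chi)$. The $F_l$ are bounded and Lipschitz. For odd $l$ they are odd, so that $\E F_l=0$. If $R_0<1$, then $\tilde\chi=\chi$, $z^2\le2$, and
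\[
|\mathcal A(\hat\phi)-\mathcal A(z\varphi_0+\chi)|\lesssim R_0,\qquad|z^2-z_0^2|\le R_0+\big|\|\chi\|^2-\E\|\chi\|^2\big| .
\]
As only even powers of $z$ occur in $\sum_lz^l\E F_l$, we obtain
\[
|\mathcal A(\hat\phi)-\Tr[A\Omega_k]|\lesssim\ell+R_0+\big|\|\tilde\chi\|^2-\E\|\tilde\chi\|^2\big|+\sum_l|F_l-\E F_l| .
\]
This bound is trivial if $R_0=1$. Its left side is therefore small.

Following Hoeffding \cite{Hoe}, let $\bar A$ be the average of $\lfloor N/k\rfloor$ copies of $A$ acting on disjoint groups of particles in $L^2(\R^{3N})$. In the state $\hat\phi^{\otimes N}$ these copies are independent variables in $[-1,1]$ with mean $\mathcal A(\hat\phi)$. Hoeffding's lemma and \eqref{Glauber} give, for $t>0$,
\[
\big\langle e^{t(\bar A-\Tr[A\Omega_k])}\big\rangle_0\le e^{Ct^2/N}\,\E'e^{t(\mathcal A(\hat\phi)-\Tr[A\Omega_k])}\le Ce^{Ct^2\ell^2}.
\]
By the variational principle, the Golden--Thompson inequality and \eqref{apriori},
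\[
t\Tr[A(\Gamma^{(k)}-\Omega_k)]\lesssim\beta\eps+t^2\ell^2 .
\]
Optimizing over $t$ and $A$ yields the bound $\ell\sqrt{\beta\eps}=N^{-1/3}\eps^{1/2}$. This completes the proof of Theorem~\ref{T2}. \qed

\subsection{Proof of Proposition~\ref{P1}}

(a) The constants in \eqref{spec} do not depend on $\beta_*$, and for small $\beta$ they give $N\ge\sum_je^{-\beta e_j}\ge cN\beta^{-3}e^{-\beta e_0}$. Hence $N_0\le1$ at some small fixed $\beta_1$. By \eqref{sums}, $N_0\ge N/2$ at some large fixed $\beta_2$.

For fixed $N$, the minimizer $\gH$ is continuous in $\beta$ in trace norm. Indeed, the minimizers at $\beta'\to\beta$ form a minimizing sequence at $\beta$. The Hartree functional exceeds its minimum by at least $\beta^{-1}$ times the bosonic relative entropy, which is at least $cN^{-2}\|\gamma-\gH\|_1^2$ by \cite[Lemma~6.1]{DS}. For given $r>0$ and large $N$ we can therefore choose $\beta_N\in[\beta_1,\beta_2]$ with $N_0=r\sqrt N$.

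Consider any subsequence along which $\beta_N$ converges. By \eqref{static}, the convergence proved in Section~\ref{S34}, and \eqref{tilt}, we have weakly in $\mathfrak K$
\[
\sqrt{\frac\beta N}\Tr[XG]=\frac{\E[Ye^{-|Y|^2/2-\mathcal R}]}{\E[e^{-|Y|^2/2-\mathcal R}]}\rightharpoonup\frac{\int_{-\infty}^rxe^{x/r}\mathfrak g_\alpha(x)\de x}{\int_{-\infty}^re^{x/r}\mathfrak g_\alpha(x)\de x}\,\frac{(1+\Sigma)^{-1}b}\alpha .
\]
As $r\to\infty$, the integral in the numerator equals $(1+o(1))\alpha/r$, uniformly for $\beta\in[\beta_1,\beta_2]$. We fix $r$ so large that it is positive. Moreover $b\ne0$, since $b\cdot\Phi(0)=\sqrt\beta\int(v-v(0))\kappa<0$. The limit is thus nonzero, and the claim follows from $|\Tr[XG]|\le v(0)^{1/2}\|\gamma_G-\gH\|_1$.

(b) Let $t=\sqrt{\delta/N}\le\hbar^{1/2}$, $\mathcal U=e^{itx_1/\hbar}$ and $\Gamma=\mathcal U^{\otimes N}G(\mathcal U^*)^{\otimes N}$. The state $G$ has zero mean momentum, so $\mathcal F(\Gamma)=\Fc+Nt^2=\Fc+\delta$. With $\psi=\mathcal U\varphi_0$ and $\mathsf p=-i\hbar\partial_1$, we deduce from $\langle\varphi_0,\mathsf p\varphi_0\rangle=0$ and \eqref{spec} that
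\[
t=\langle\psi,\mathsf p\psi\rangle\le\|Q\psi\|\big(\|\mathsf p\psi\|+\|\mathsf p\varphi_0\|\big)\lesssim\hbar^{1/2}\|Q\psi\| .
\]
The vector $Q(\mathcal U\gH\mathcal U^*-\gH)\psi=(N_0-\gH)Q\psi$ thus has norm at least $(N_0-N_1)\|Q\psi\|\gtrsim gN^{2/3}\delta^{1/2}$. Finally, $\|\gamma_\Gamma-\mathcal U\gH\mathcal U^*\|_1\lesssim N^{1/2}$ by \eqref{T2a}. \qed

\section{Interactions of arbitrary strength}\label{S5}

In this section we only use Assumption~\ref{A1}. Since $K>0$, we have $\mu\le3\hbar\omega/2+v(0)$, and hence $W_N\ge\omega^2x^2/4-C$. Also $\gH\le(1+N)e^{-\beta_*K}$. The Feynman--Kac and Mehler formulas give
\begin{equation}\label{decay}
\rH(x)\lesssim N^2e^{-cx^2}.
\end{equation}
As $\Fc\ge\FH-v(0)/2$, Theorem~\ref{T3} only requires upper bounds on $\Fc$.

\subsection{The trial state}

Let $\tilde\Phi=(1,\Phi)\in\R\oplus\mathfrak K$, and define
\[
\cY(\psi)=N^{-1/2}\int\tilde\Phi\,\big(|\psi|^2-\rH\big),\qquad\psi\in L^2(\R^3).
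\]
We will restrict \eqref{Glauber} to fields for which $\cY$ is not too large. To show that there are enough of them, we replace finitely many random modes by one deterministic function with the same mean density. For an orthogonal projection $\Pi$ on $L^2(\R^3)$ of finite corank $R$, let
\[
\gamma_\Pi=(\gH)^{1/2}\Pi(\gH)^{1/2},\qquad\psi_\Pi=\big(\rH-\varrho_{\gamma_\Pi}\big)^{1/2},\qquad\phi_\Pi=\psi_\Pi+(\gH)^{1/2}\Pi\zeta .
\]
Then $\E|\phi_\Pi|^2=\rH$, so that $\E\cY(\phi_\Pi)=0$.

\begin{lemma}\label{Ltrial}
If $\Lambda\ge1$ and $\PP(|\cY(\phi_\Pi)|^2\le\Lambda)\ge e^{-\Lambda}$, then $\Fc-\FH\lesssim\Lambda':=\Lambda+(1+R)\ln N$.
\end{lemma}

\begin{proof}
We have $U\lesssim N$, and $p_N\gtrsim1/N$ by Lemma~\ref{Lgeo}(b). Hence $\Fc-\FH\lesssim N$ by \eqref{id}, and we may assume that $\Lambda'/N$ is smaller than a suitable constant.

The Hoffmann-Ostenhof inequality $\int|\nabla\sqrt{\varrho_\gamma}|^2\le\tr[-\Delta\gamma]$ of \cite{HO} and the bound $\beta K\gH\le1$ give
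\[
\beta\langle\psi_\Pi,K\psi_\Pi\rangle\le\beta\tr[K(\gH-\gamma_\Pi)]\le R .
\]
The function $\psi_0=\mathbf 1(\beta K\le1)\psi_\Pi$ therefore satisfies $\|\psi_\Pi-\psi_0\|^2\le R$ and $\|(\gH)^{-1/2}\psi_0\|^2\le2R$. The event $\|(1-\Pi)\zeta\|^2\le R/N$ is independent of $\phi_\Pi$ and has probability at least $(2N)^{-R}$. On this event $\|\psi_0+\phi-\phi_\Pi\|\le2\sqrt R$. If in addition $|\cY(\phi_\Pi)|^2\le\Lambda$, then $\|\phi_\Pi\|^2\le2N$, and $\psi_0+\phi$ belongs to the set $\mathcal B=\{|\cY|^2\le C\Lambda'\}$. The Cameron--Martin formula and the Cauchy--Schwarz inequality yield
\[
\PP(\phi\in\mathcal B)\ge e^{-4R}\,\PP(\psi_0+\phi\in\mathcal B)^2\ge e^{-C\Lambda'}.
\]

On $\mathcal B$ we have $|\|\phi\|^2-N|\lesssim\sqrt{N\Lambda'}$, and hence $\pi_N(\|\phi\|^2)\ge e^{-C\Lambda'}$. Our trial state is
\[
\Gamma=\mathcal Z^{-1}\,\E\big[\mathbf 1(\phi\in\mathcal B)\,\pi_N(\|\phi\|^2)\,|\hat\phi^{\otimes N}\rangle\langle\hat\phi^{\otimes N}|\big],
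\]
with a normalization $\mathcal Z\ge e^{-C\Lambda'}$. By \eqref{Glauber}, $\Gamma\le(p_N/\mathcal Z)G_0$. The operator monotonicity of the logarithm gives $S(\Gamma|G_0)-\ln p_N\le-\ln\mathcal Z\lesssim\Lambda'$. For $\phi\in\mathcal B$ we also have
\[
\langle\hat\phi^{\otimes N},U\hat\phi^{\otimes N}\rangle\le\frac{v(0)}2+\frac1{2N}\Big|N\int\Phi|\hat\phi|^2-m\Big|^2\lesssim\Lambda' .
\]
The claim follows from \eqref{id}.
\end{proof}

For $\sigma\in\R\oplus\mathfrak K$ we put $f_\sigma=N^{-1/2}\sigma\cdot\tilde\Phi$ and
\[
A_\sigma=\Pi(\gH)^{1/2}f_\sigma(\gH)^{1/2}\Pi,\qquad y_\sigma=\Pi(\gH)^{1/2}f_\sigma\psi_\Pi .
\]
Then $\sigma\cdot\cY(\phi_\Pi)=\langle\zeta,A_\sigma\zeta\rangle-\tr A_\sigma+2\Re\langle y_\sigma,\zeta\rangle$. The variance of this variable is
\begin{equation}\label{qvar}
\tr A_\sigma^2+2\|y_\sigma\|^2\le2\|\gamma_\Pi\|\int f_\sigma^2\rH .
\end{equation}

\subsection{A small ball estimate}

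The Fourier argument in the next proof is close to that of Barvinok and Rudelson \cite{BR} for systems of quadratic equations. Removing large eigenvalues beforehand is a familiar regularization of Gaussian polynomials, see for example \cite{DDS}.

\begin{lemma}\label{Lball}
Let $\mathfrak E\subset\R\oplus\mathfrak K$ be a subspace of dimension $1\le M<\infty$ with $\int\operatorname{dist}(\tilde\Phi,\mathfrak E)\rH\le1$. Then $\Fc-\FH\lesssim M^4(\ln N)^5$.
\end{lemma}

\begin{proof}
Let $D=M\ln(1+2N(1+v(0)))\ge M$, $L=32D$ and $\eta=L^{-3/2}$. On $\mathfrak E$ we consider the quadratic forms
\[
q_0(\sigma)=|\sigma|^2+\tr A_\sigma^2,\qquad q(\sigma)=q_0(\sigma)+2\|y_\sigma\|^2 .
\]
By \eqref{qvar}, $1\le\det q_0\le\det q\le e^D$ for every $\Pi$.

\textit{Step 1 (Choice of $\Pi$).} We start with $\Pi=1$. Suppose that $\|A_\sigma\|^2>\eta^2q_0(\sigma)$ for some $\sigma\in\mathfrak E$. Then we remove from $\ran\Pi$ an eigenvector of $A_\sigma$ with eigenvalue $\pm\|A_\sigma\|$. This does not increase the form $q_0$, and the new value at $\sigma$ is at most $1-\eta^2$ times the old one. Hence $\det q_0$ is multiplied by at most $1-\eta^2$. The procedure must stop after $R\le D/\eta^2\lesssim D^4$ steps. At that point $\|A_\sigma\|^2\le\eta^2q(\sigma)$ for all $\sigma\in\mathfrak E$.

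\textit{Step 2 (The component in $\mathfrak E$).} Let $\cY'$ be the projection of $\cY(\phi_\Pi)$ onto $\mathfrak E$. Gaussian integration gives $\E e^{-|\cY'|^2/2}=(2\pi)^{-M/2}\int_{\mathfrak E}I(\sigma)\de\sigma$, with
\[
I(\sigma)=\frac{e^{-|\sigma|^2/2-i\tr A_\sigma}}{\det(1-iA_\sigma)}\exp\big(-\langle y_\sigma,(1-iA_\sigma)^{-1}y_\sigma\rangle\big).
\]
For real $t$ we have $|\ln(1-it)+it-t^2/2|\le|t|^3/3$ and $|(1-it)^{-1}-1|\le|t|$. Thus $I=e^{-q/2+\mathcal E}$ with $|\mathcal E|\le\eta q^{3/2}/2$. On the set $\{q\le L\}$ this implies $\Re I\ge\frac12e^{-q/2}$. By Markov's inequality, this set contributes at least $\frac14(\det q)^{-1/2}\ge\frac14e^{-D/2}$.

Using $\ln(1+t^2)\ge t^2/(1+t^2)$, we also find $|I|\le\exp(-q/(2+2\eta^2q))$. For $q>L$ this is at most $e^{-L/4}$. Together with $|I|\le e^{-|\sigma|^2/2}$ it gives $|I|\le e^{-|\sigma|^2/4-L/8}$ there. The set $\{q>L\}$ therefore contributes at most $2^{M/2}e^{-4D}\le\frac18e^{-D/2}$ in absolute value. We conclude that $\E e^{-|\cY'|^2/2}\ge\frac18e^{-D/2}$, and hence
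\[
\PP\big(|\cY'|^2\le7D\big)\ge\tfrac1{16}e^{-D/2}.
\]

\textit{Step 3 (The orthogonal component).} Let $\mathcal J=\int\operatorname{dist}(\tilde\Phi,\mathfrak E)|\phi_\Pi-\psi_\Pi|^2$. This is a sum of independent exponential variables with total mean at most one. Thus $\E e^{\mathcal J/2}\le2$, and $\PP(\mathcal J>10D)\le\frac1{32}e^{-D/2}$. Since $\psi_\Pi^2\le\rH$, we have $|\cY(\phi_\Pi)-\cY'|\le2\mathcal J+3$. Lemma~\ref{Ltrial} therefore applies with $\Lambda=CD^2$, and it gives $\Fc-\FH\lesssim D^4\ln N$.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}

For the first bound we choose $\Pi=\mathbf 1(\gH\le\sqrt N)$, so that $R\le\sqrt N$. Summing \eqref{qvar} over an orthonormal basis gives $\E|\cY(\phi_\Pi)|^2\lesssim\sqrt N$. The bound follows from Markov's inequality and Lemma~\ref{Ltrial}.

For the other two bounds we use Lemma~\ref{Lball}. By \eqref{decay}, it suffices to achieve $\operatorname{dist}(\tilde\Phi(x),\mathfrak E)\le1/(2N)$ for $|x|\le C\sqrt{\ln N}$. We cover this ball by cubes, and let $\mathfrak E$ be spanned by the derivatives of $\tilde\Phi$ of order less than $n$ at their centers. The directional derivatives of order $n$ are bounded by $(\int|p|^{2n}\hat v)^{1/2}$.

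If this moment is finite, Taylor's theorem shows that cubes of side length $cN^{-1/n}$ suffice. Then $M\lesssim N^{3/n}(\ln N)^{3/2}$. If $\int e^{a|p|}\hat v<\infty$, the derivatives of order $n$ are bounded by $Cn!(2/a)^n$ for all $n$. We then use cubes of diameter $a/2$ and $n\sim\ln N$, which gives $M\lesssim(\ln N)^{9/2}$. \qed

\subsection{Proof of Proposition~\ref{P2}}

Let $v=\lambda e^{-x^2}$ with $\lambda,\beta\ge1$. Then $\rH$ and $W_N$ are radial.

\textit{Step 1 (A state of low energy away from the origin).} A rank one trial operator spread over the length $\lambda^{1/5}$ shows that $\FH\le CN\lambda^{2/5}$. The Hartree functional without interaction is bounded below by $-CN$. Hence $\lambda(\int_{|x|\le1}\rH)^2\le CN^2\lambda^{2/5}$, with $C$ independent of $\lambda$ and $\beta$. We fix $\lambda$ so large that $\int_{|x|\le1}\rH\le N/2$.

The Hessian of $W_N$ is bounded, so a Gaussian trial function gives $0<e_0\le\min W_N+C\hbar$. For a suitable $C_1$ it follows that
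\[
K+C_1\hbar\ge K_1:=-\hbar^2\Delta+(\omega^2x^2/4-C_1)_+ .
\]
By the min-max principle and the Golden--Thompson inequality, the modes with $e_j\ge C_1\hbar$ carry at most $\sum_n\tr e^{-n\beta K_1/2}\le CN\beta^{-3/2}$ particles. We fix $\beta$ so large that this is at most $N/8$.

Next, consider an eigenfunction with angular momentum $l$ and eigenvalue $\hbar^2<e_j<C_1\hbar$. It satisfies $\int x^2|\varphi_j|^2\lesssim1$. Since $K\ge0$ on radial functions, Jensen's inequality for the centrifugal term gives $e_j\gtrsim\hbar^2(l+1)^2$. Each angular sector contains $O(\hbar^{-1/2})$ such eigenvalues, by the Golden--Thompson inequality at time $1/\hbar$ for the one-dimensional version of $K_1$. These modes therefore carry $O(\hbar^{-5/2}\ln N)=o(N)$ particles.

Let $\varrho_<$ be the density of $\mathbf 1(K\le\hbar^2)\gH$. It satisfies $\int x^2\varrho_<\lesssim N$. For large $N$ it thus has mass at least $N/4$ in a fixed shell $1\le|x|\le r_1$. We multiply $\sqrt{\varrho_<}$ by a smooth radial cutoff that equals one on this shell and is supported in $1/2\le|x|\le2r_1$, and we normalize. By the Hoffmann-Ostenhof inequality, the IMS formula and $K\ge0$, the resulting radial function $\psi$ obeys $\langle\psi,K\psi\rangle\lesssim\hbar^2$.

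\textit{Step 2 (Many fluctuating directions).} Fix $l\ge1$ and put $M=2l+1$; constants may now depend on $l$. Let $\mathfrak E\subset\mathfrak K$ consist of the vectors $\sigma=\mathsf h(\nabla)\Phi(0)$, where $\mathsf h$ is a real homogeneous harmonic polynomial of degree $l$. Then $\sigma\cdot\Phi(x)=\lambda2^l\mathsf h(x)e^{-x^2}$, so $\dim\mathfrak E=M$. We write $s_j$ for the $j$-th singular value of an operator.

Multiplication by $\mathsf h\ne0$ has infinite rank on $L^2(\mathbb S^2)$. By compactness of the unit sphere of $\mathfrak E$, there is an $L$ such that its compression to the spherical harmonics of degree at most $L$ has $s_{M+1}\gtrsim|\sigma|$. Let $\mathfrak V$ be the space of products of $\psi$ with these spherical harmonics. The compression of $\sigma\cdot\Phi$ to $\mathfrak V$ also has $s_{M+1}\gtrsim|\sigma|$, and the quadratic form of $K$ is $O(\hbar^2)$ on $\mathfrak V$. With $\Pi=\mathbf 1(K\le\hbar^{7/4})$, the restriction of $1-\Pi$ to $\mathfrak V$ thus has norm $o(1)$. Hence $s_{M+1}(\Pi(\sigma\cdot\Phi)\Pi)\gtrsim|\sigma|$ for large $N$. Since $\gH\gtrsim\hbar^{-7/4}$ on $\ran\Pi$, the operator
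\[
T_\sigma=(\gH)^{1/2}\big(1-e^{i\sqrt{\beta/N}\,\sigma\cdot\Phi}\big)(\gH)^{1/2}
\]
satisfies $s_{M+1}(T_\sigma)\gtrsim N^{1/12}|\sigma|$ for $|\sigma|\le N^{1/4}$.

We apply the Golden--Thompson inequality in \eqref{id2}, keep only the component of $X$ in $\mathfrak E$, and extend the trace to Fock space. In the grand-canonical state, $\exp(i\sqrt{\beta/N}\,\dU(\sigma\cdot\Phi))$ has expectation $\det(1+T_\sigma)^{-1}$. As $T_\sigma+T_\sigma^*\ge0$, we have $|\det(1+T_\sigma)|^2\ge\det(1+T_\sigma^*T_\sigma)$. Therefore
\[
e^{-\beta(\Fc-\FH+v(0)/2)}\le\int_{\mathfrak E}\frac{e^{-|\sigma|^2/2}\de\sigma}{|\det(1+T_\sigma)|}\lesssim\int_{\mathfrak E}\frac{\de\sigma}{(1+cN^{1/6}|\sigma|^2)^{(M+1)/2}}+e^{-\sqrt N/4}\lesssim N^{-M/12}.
\]
This shows that $\liminf_{N\to\infty}\beta(\Fc-\FH)/\ln N\ge(2l+1)/12$. Since $l$ is arbitrary, the proof is complete. \qed

\end{document}
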